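\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inter}{int}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}

\begin{document}

\title[Green's functions and the connectivity of Julia sets]{Green's functions and the connectivity of the Julia sets of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30D05, 37F10; Secondary 30C85}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska that a transcendental meromorphic map whose Julia set is disconnected has a weakly repelling fixed point. It rests on a fixed point criterion for bounded domains of arbitrary connectivity, which allows the boundary to touch its image. The criterion follows from the divergence theorem, applied to a vector field built from the Green function.
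\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\clC$ be a transcendental meromorphic map, possibly entire. Its \emph{Fatou set} $F(f)$ is the largest open subset of $\C$ on which all the iterates $f^n$ are defined and form a normal family, and its \emph{Julia set} is $J(f)=\clC\setminus F(f)$. As usual in this problem, $J(f)$ is regarded as a subset of the sphere, so it is connected exactly when every component of $F(f)$ is simply connected. A Fatou component is either wandering or eventually periodic, and a periodic one is an attracting or parabolic basin, a Siegel disc, a Herman ring or a Baker domain. See \cite{bergweiler,milnor} for an introduction to the subject.

A fixed point with multiplier $\lambda$ is \emph{weakly repelling} if $|\lambda|>1$ or $\lambda=1$. Shishikura \cite{shishikura} showed that a rational map with a disconnected Julia set has two such points. The purpose of this paper is to give a simple proof of the transcendental counterpart, which is due to Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}.

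\begin{thm*}
If the Julia set of a transcendental meromorphic map $f$ is disconnected, then $f$ has a weakly repelling fixed point.
\end{thm*}

The best known application is to Newton's method for an entire function. All its finite fixed points are attracting, so its Julia set is connected.

The existing proof of the Main Theorem occupies four papers. Bergweiler and Terglane \cite{berter} treated wandering domains. Fagella, Jarque and Taix\'es \cite{FJT1,FJT2} treated attracting basins, parabolic basins and preperiodic components. Baker domains and Herman rings were settled in \cite{bfjk}, by means of a construction of absorbing domains based on Cowen's theorem, Buff's results on rational-like maps \cite{buff} and quasiconformal surgery. A shorter argument was given in \cite{unified}, but it is restricted to Newton maps and still depends on the absorbing domains and on Buff's results.

We use none of the results of these papers. Our main tool is the following.

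\begin{thmA}[\bf Fixed point criterion]
Let $\Omega\subset\C$ be a bounded domain such that no component of $\clC\setminus\Omega$ is a single point, and let $f$ be non-constant and meromorphic in a neighbourhood of $\overline\Omega$. If
\[
f(\bd\Omega)\cap\Omega=\emptyset\qquad\text{and}\qquad f(\Omega)\cap\bd\Omega\neq\emptyset,
\]
then $f$ has a weakly repelling fixed point in $\overline\Omega$.
\end{thmA}

The closest earlier results are those of Buff \cite{buff} and their consequence \cite[Lemma~4.4]{bfjk}. There, either the preimage of the target domain is compactly contained in it, or the target is simply connected and fixed points at the boundary contact are excluded. (Buff's conclusion is somewhat stronger than ours.) Theorem~A has neither restriction. This is the source of the simplification: we can apply it directly to a complementary component of a union of iterated curves, even when the curves cross one another or are permuted by $f$. The proof of Theorem~A rests on an identity for the Poisson kernel (Lemma~\ref{lem:flux}), which we have not found in the literature. It plays the role, for multiply connected domains, of the residue computations used by Fatou on the sphere and by Buff on the disc.

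The Main Theorem is the union of the next two statements.

\begin{thmB}
Let $f$ be a transcendental meromorphic map without weakly repelling fixed points. Then every Fatou component which is not eventually mapped into a Herman ring is simply connected.
\end{thmB}

\begin{thmC}
A transcendental meromorphic map without weakly repelling fixed points has no Herman rings.
\end{thmC}

The idea of iterating a curve and watching which of its images surround a pole is taken from \cite{shishikura,berter,bfjk}. Quasiconformal maps appear only once, for wandering domains with bounded orbits, where we perform a simple instance of the surgery of \cite{shishikura,berter}. The recent preprints \cite{prw} (for entire maps) and \cite{dpu} (for meromorphic maps) show that such domains do not exist, but we do not rely on them.

Section~\ref{sec:background} lists the classical facts that we need. Theorem~A is proved in Section~\ref{sec:A} and put in a convenient form in Section~\ref{sec:conf}. Sections~\ref{sec:B} and~\ref{sec:C} contain the proofs of Theorems~B and~C.

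\section{Background and tools}\label{sec:background}

We write $\D(a,r)$ for a Euclidean disc, $\D$ for the unit disc and $\diam$ for the \emph{spherical} diameter. A \emph{continuum} is a compact connected set with more than one point.

\subsection{Plane topology}

For a compact set $X\subset\C$, let $\ext(X)$ be the component of $\clC\setminus X$ containing $\infty$, and let $K(X)=\clC\setminus\ext(X)$. We say that $X$ \emph{surrounds} the points of $K(X)$. The inside of a Jordan curve $\gamma$ is denoted by $\inter(\gamma)$. By Janiszewski's theorem, a finite union of pairwise disjoint compact sets separates two points of the sphere only if one of these sets does. In particular, such a union surrounds a point only if one of the sets does.

\begin{lem}[\bf Covering]\label{lem:cover}
Let $f:\C\to\clC$ be a non-constant meromorphic map, let $X\subset\C$ be a compact set containing no pole, and let $\Omega$ be a bounded component of $\C\setminus X$.
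\begin{itemize}
\item[$(a)$] A connected set which meets $f(\Omega)$ and is disjoint from $f(X)$ lies in $f(\Omega)$.
\item[$(b)$] If $\Omega$ contains a pole, then $\ext(f(X))\subset f(\Omega)$.
\item[$(c)$] If $X$ surrounds no pole, then $f(K(X))\subset K(f(X))$.
\end{itemize}
\end{lem}

\begin{proof}
As $f$ is open, $\bd f(\Omega)\subset f(\bd\Omega)\subset f(X)$, which gives (a). Applying (a) to $\ext(f(X))$ gives (b) and (c).
\end{proof}

\subsection{Green's function and the Poisson kernel}\label{subsec:green}

The Dirichlet problem with continuous data is solvable in every bounded domain which has no one-point complementary component \cite[Chapter~X, \S4]{conway}.

Call a bounded open set $W$ \emph{admissible} if it is a union of components of the complement of finitely many closed discs. Its boundary consists of finitely many circular arcs. Let $G(x,y)$ be its Green function, with singularity $-\frac1{2\pi}\log|x-y|$, and with $G(x,y)=0$ for $x,y$ in different components. For $x\in W$ and $y\in\bd W$ other than a corner, let $P(x,y)$ be the inner normal derivative of $G(x,\cdot)$ at $y$. We use the following standard properties (see e.g.~\cite[Chapter~II]{garnett}).
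\begin{itemize}
\item[(P1)] $G$ is symmetric, is harmonic in each variable off the diagonal, and vanishes when either variable is in $\bd W$. Away from the diagonal its gradient is bounded, and $G$ is smooth up to the boundary except at the corners.
\item[(P2)] $P(x,y)\,|dy|$ is the harmonic measure of $W$ at $x$. The function $P(\cdot,y)$ is non-negative and harmonic in $W$. Extended by zero, it is continuous and subharmonic in $\C\setminus\{y\}$.
\item[(P3)] If $\D(\xi,\varepsilon)\cap W=\emptyset$ and $|y-\xi|=\varepsilon$, then
\[
P(x,y)\le\frac{1}{2\pi\varepsilon}\,\frac{|x-\xi|^2-\varepsilon^2}{|x-y|^2}\qquad\text{for }x\in W.
\]
\end{itemize}
The corners cause no difficulty. Indeed, every point of $\bd W$ lies on one of the removed discs, and $G$ is dominated by the Green function of the exterior of that disc. This comparison gives both (P3) and the gradient bound. Smoothness along the arcs follows by reflection.

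\subsection{Fatou components and rational maps}

\begin{thm}[\bf Classification {\cite[Theorem~6]{bergweiler}}]\label{thm:class}
Let $U$ be a Fatou component of minimal period $q$ of a transcendental meromorphic map $f$. Then $U$ is a component of the immediate basin of an attracting or parabolic cycle in $\C$, a Siegel disc, a Herman ring or a Baker domain. In the last case, for each $j=0,\dots,q-1$ the maps $f^{qn+j}$ converge locally uniformly on $U$ to a constant $\zeta_j\in\clC$, and $\zeta_j=\infty$ for some $j$.
\end{thm}

In a wandering domain $U$, every limit function of the iterates is constant, since otherwise two of the sets $f^n(U)$ would intersect by Hurwitz's theorem. Hence
\begin{equation}\label{eq:shrink}
\diam f^n(E)\to0\qquad\text{for every compact set $E$ in a wandering domain.}
\end{equation}

The last two results are needed only in Case~3 of Section~\ref{sec:B}.

\begin{thm}[\bf Fatou {\cite[Corollary~12.7]{milnor}}]\label{thm:fatou}
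A rational map of degree at least two has a weakly repelling fixed point.
\end{thm}

\begin{lem}[\bf Straightening, cf.~\cite{shishikura2}]\label{lem:straight}
Let $g:\clC\to\clC$ be quasiregular, and holomorphic outside a closed set $A$ which every orbit visits at most once. Then $g$ is quasiconformally conjugate to a rational map.
\end{lem}

\begin{proof}
On $g^{-n}(A)$, $n\ge0$, pull back the standard conformal structure by $g^{n+1}$, and keep the standard structure elsewhere. The result is $g$-invariant and has bounded dilatation, so the Measurable Riemann Mapping Theorem applies.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The idea is to compare the part of the boundary that is mapped inside with the part of the inside that is mapped to the boundary. For an admissible set $W$, we measure these by
\[
I(W)=\int_{\bd W\cap f^{-1}(W)}P(f(z),z)\,|dz|,\qquad
O(W)=\int_{W\cap f^{-1}(\bd W)}P(z,f(z))\,|f'(z)|\,|dz|.
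\]

\begin{lem}[\bf Flux identity]\label{lem:flux}
Let $W$ be admissible and let $f$ be non-constant and meromorphic in a neighbourhood of $\overline W$, without fixed points in $\overline W$. Then $I(W)=O(W)$.
\end{lem}

\begin{proof}
Let $W'=W\cap f^{-1}(W)$ and $H(x,y)=G(x,f(y))$. Since $f$ has no fixed points, $H$ is harmonic in each variable near every point $(z,z)$ with $z\in W'$. Therefore the vector field
\[
v(z)=(\nabla_xH-\nabla_yH)(z,z),\qquad z\in W',
\]
satisfies
\[
\operatorname{div}v=(\nabla_x+\nabla_y)\cdot(\nabla_x-\nabla_y)H=\Delta_xH-\Delta_yH=0.
\]
The boundary of $W'$ is a finite union of analytic arcs. As $|f(z)-z|$ is bounded away from zero, (P1) shows that $v$ is bounded, and smooth up to $\bd W'$ except at finitely many points. There are three kinds of boundary arcs.
\begin{itemize}
\item If $z\in\bd W$ and $f(z)\in W$, then $H(z,\cdot)\equiv0$. Thus $\nabla_yH=0$, and the inner normal component of $v$ is $P(f(z),z)$.
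\item If $z\in W$ and $f(z)\in\bd W$, then $H(\cdot,z)\equiv0$. Thus $\nabla_xH=0$ and, $f$ being conformal, the inner normal component of $v$ is $-P(z,f(z))\,|f'(z)|$.
\item If $z\in\bd W$ and $f(z)\in\bd W$, then both gradients vanish and $v=0$.
\end{itemize}
The divergence theorem gives $I(W)-O(W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm A]
By hypothesis $f$ is not the identity, so it has finitely many fixed points $\xi_1,\dots,\xi_s$ in $\overline\Omega$ (possibly none). Suppose that their multipliers satisfy $|\lambda_i|\le1$ and $\lambda_i\ne1$. We shall approximate $\Omega$ by an admissible set with $I(W)<O(W)$.

\subsection*{Step 1. Setup}
Let $h$ solve the Dirichlet problem in $\Omega$ with boundary values $|x|^2$. Set $\tau(x)=h(x)-|x|^2$ in $\Omega$ and $\tau=0$ in $\clC\setminus\Omega$. Then $\tau$ is continuous and non-negative, and for every $a\in\C$ the function
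\[
h_a(x)=\tau(x)+|x-a|^2
\]
is harmonic in $\Omega$.

Given $\varepsilon,\eta>0$, cover $\bd\Omega$ by finitely many open discs of radius $\eta$ with centres in $\bd\Omega$. Let $W$ be obtained from $\Omega$ by removing the closures of these discs and of the discs $\D(\xi_i,\varepsilon)$. Then $W$ is admissible, and $\overline W$ lies in $\Omega^*=\Omega\setminus\{\xi_1,\dots,\xi_s\}$. Any given compact subset of $\Omega^*$ lies in $W$ once $\varepsilon$ and $\eta$ are small.

\subsection*{Step 2. A lower bound for $O(W)$}
The set $f(\Omega)\cap\bd\Omega$ is non-empty and relatively open in $\bd\Omega$, which has no isolated points. It is therefore infinite, and we can choose $a\in\Omega$ with $b=f(a)\in\bd\Omega$ and $f'(a)\ne0$. Note that $a\in\Omega^*$. Take a closed disc $Q\subset\Omega^*$ around $a$ on which $f$ is univalent, and $\rho>0$ with $\D(b,\rho)\subset f(Q)$. Since $h_b(b)=0$, there is $c\in\Omega^*$ with $h_b(c)\le\rho^2/2$.

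Fix a domain $V$ such that $Q\cup\{c\}\subset V$ and $\overline V\subset\Omega^*$. By Harnack's inequality there is $\kappa>0$ such that $u\ge\kappa\,u(c)$ on $Q$ for every non-negative harmonic function $u$ in $V$. Let $\varepsilon,\eta$ be so small that $V\subset W$. Since $h_b\ge0$ everywhere and $h_b\ge\rho^2$ outside $\D(b,\rho)$, the harmonic measure of $\bd W\setminus\D(b,\rho)$ at $c$ is at most $h_b(c)/\rho^2\le1/2$. Restricting the integral $O(W)$ to $Q$ and substituting $w=f(z)$, we get
\begin{equation}\label{eq:out}
O(W)\ge\kappa\int_{\bd W\cap\D(b,\rho)}P(c,w)\,|dw|\ge\frac\kappa2.
\end{equation}
The constant $\kappa$ does not depend on $\varepsilon$ or $\eta$.

\subsection*{Step 3. An upper bound for $I(W)$}
By (P3), the circles around the fixed points contribute to $I(W)$ at most
\[
\sum_{i=1}^s\frac1{2\pi\varepsilon}\int_{|z-\xi_i|=\varepsilon}
\frac{\big(|f(z)-\xi_i|^2-\varepsilon^2\big)^+}{|f(z)-z|^2}\,|dz|
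\ \xrightarrow[\varepsilon\to0]{}\
\sum_{i=1}^s\frac{(|\lambda_i|^2-1)^+}{|\lambda_i-1|^2}=0.
\]
Fix a small $\varepsilon$ for which the left-hand side is less than $\kappa/4$. There is $r>0$, independent of $\eta$, such that $|f(z)-z|\ge3r$ on $\overline\Omega\setminus\bigcup_i\D(\xi_i,\varepsilon)$.

Let $z\in\bd W$ with $w=f(z)\in W$. The function $P(\cdot,z)$ is subharmonic in $\D(w,3r)$, so on $\overline{\D(w,r)}$ it is bounded by
\[
M(z)=\frac1{\pi r^2}\int_WP(x,z)\,dA(x).
\]
On the boundary of $W\cap\D(w,r)$ we have $P(\cdot,z)\le M(z)\,h_w/r^2$, because at each point either $P(\cdot,z)=0$ or $h_w\ge r^2$. By the maximum principle the same inequality holds at $w$, that is,
\[
P(f(z),z)\le M(z)\,\tau(f(z))/r^2.
\]
Now $\int_{\bd W}M(z)\,|dz|=\area(W)/(\pi r^2)$ by (P2), and the points of $\bd W$ which are not on the circles around the $\xi_i$ lie within distance $\eta$ of $\bd\Omega$. Hence
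\[
I(W)\le\frac\kappa4+\frac{\area(\Omega)}{\pi r^4}\,
\max\{\tau(f(z)):z\in\overline\Omega,\ \dist(z,\bd\Omega)\le\eta\}.
\]
Since $f(\bd\Omega)\cap\Omega=\emptyset$, the continuous function $\tau\circ f$ vanishes on $\bd\Omega$. So $I(W)<\kappa/2$ for small $\eta$, which contradicts \eqref{eq:out} and Lemma~\ref{lem:flux}.
\end{proof}

\section{Configurations of domains and their images}\label{sec:conf}

For the rest of the paper, $f$ is a transcendental meromorphic map \emph{without weakly repelling fixed points}. Theorem~A is used only through the next lemma. Its part (b) should be compared with \cite[Corollary~4.5]{bfjk}, where the set has to be connected and disjoint from its image.

\begin{lem}[\bf Surrounded poles stay surrounded]\label{lem:key}
Let $Y\subset\C$ be a finite union of continua containing no pole, and let $\Omega$ be a bounded component of $\C\setminus Y$ such that $f(Y)\cap\Omega=\emptyset$. Then:
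\begin{itemize}
\item[$(a)$] either $f(\Omega)\subset\Omega$ or $f(\Omega)\cap\Omega=\emptyset$,
\item[$(b)$] $f(Y)$ surrounds every pole contained in $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Each component of $\clC\setminus\Omega$ meets $\bd\Omega\subset Y$, so it contains a continuum. By Theorem~A, the connected set $f(\Omega)$ is disjoint from $\bd\Omega$, which is (a). If $\Omega$ contains a pole, then $\ext(f(Y))\subset f(\Omega)$ by Lemma~\ref{lem:cover}(b). Thus the second alternative of (a) holds, and $\Omega\subset K(f(Y))$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Let $U$ be a Fatou component which is not eventually mapped into a Herman ring. Let $\gamma\subset U$ be a Jordan curve and put $\gamma_n=f^n(\gamma)$. We have to show that $\inter(\gamma)\subset F(f)$.

In each of the three cases below we prove that \emph{no $\gamma_n$ surrounds a pole}. By Lemma~\ref{lem:cover}(c), all the iterates are then holomorphic on $K(\gamma)$, and
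\begin{equation}\label{eq:fill}
f^n(K(\gamma))\subset K(\gamma_n)\qquad\text{for }n\ge0.
\end{equation}
In Cases~1 and~3 the curves $\gamma_n$ are uniformly bounded, so \eqref{eq:fill} and Montel's theorem complete the proof. In Case~2 we also show that $\diam K(\gamma_n)\to0$, so that the iterates are equicontinuous in $\inter(\gamma)$ by \eqref{eq:fill}.

\subsection*{Case 1. $U$ is eventually mapped into an attracting or parabolic basin or a Siegel disc}

There is a finite union $Z\subset\C$ of continua such that $f(Z)\subset Z$, the set $Z$ surrounds no pole, and $\gamma_n\subset Z$ for all large $n$. Indeed, let $q$ be the period of the cycle of components, and take $Z=\bigcup_{j=0}^{q-1}f^j(\overline V)$, where $V$ is, respectively, a small disc around the periodic point, a small attracting petal, or a large invariant subdisc of the Siegel disc.

The sets $Y_k=Z\cup\bigcup_{n\ge k}\gamma_n$ are finite unions of continua, and $f(Y_k)\subset Y_{k+1}\subset Y_k$. By Lemma~\ref{lem:key}(b), a pole surrounded by $Y_k$ is also surrounded by $Y_{k+1}$. Since $Y_k=Z$ for large $k$, no $Y_k$ surrounds a pole, and hence no $\gamma_n$ does.

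\subsection*{Case 2. $U$ is eventually mapped into a Baker domain, or $U$ is wandering and $\bigcup_n\gamma_n$ is unbounded}

Write $Y_{k,m}=\gamma_k\cup\dots\cup\gamma_m$ for $k\le m$. A connected subset of $Y_{k,m}$ lies in a single Fatou component. Thus Theorem~\ref{thm:class} and \eqref{eq:shrink} give the following two properties, which are all that we use.
\begin{itemize}
\item[(i)] A subsequence of the curves $\gamma_n$ tends to $\infty$ uniformly.
\item[(ii)] For every $\varepsilon>0$ there is $k_\varepsilon$ such that all components of $Y_{k,m}$ have diameter less than $\varepsilon$ whenever $m\ge k\ge k_\varepsilon$.
\end{itemize}

\subsubsection*{Step 1}
We claim that for all sufficiently small $\varepsilon$,
\begin{equation}\label{eq:small}
\diam K(C)\le2\varepsilon\qquad\text{for every continuum }C\subset Y_{k,m},\quad m\ge k\ge k_\varepsilon.
\end{equation}
In particular, this gives $\diam K(\gamma_n)\to0$.

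Fix two discs $D_1,D_2\subset\C$ whose images under $f$ are at a positive spherical distance, and let $2\varepsilon$ be smaller than this distance and than $\diam D_1$, $\diam D_2$. Fix $k\ge k_\varepsilon$. It is enough to consider components $C$ of $Y_{k,m}$. Each of them lies in a spherical disc of radius $\varepsilon$. Let $C^*$ be the complement of that component of $\clC\setminus C$ which contains the outside of this disc. The sets $C^*$ are non-separating continua of diameter at most $2\varepsilon$, and any two of them are disjoint or nested. By Janiszewski's theorem,
\[
\Omega_m=\clC\setminus\bigcup_CC^*
\]
is a component of $\clC\setminus Y_{k,m}$, and it meets every connected set of diameter greater than $2\varepsilon$. In particular $\Omega_{m+1}$ meets $\Omega_m$, so $\Omega_{m+1}\subset\Omega_m$. If $\infty\in\Omega_m$, then $C^*=K(C)$ for every $C$, and \eqref{eq:small} holds.

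Suppose instead that $\Omega_m$ is bounded. By (i), after increasing $m$ we have $\gamma_{m+1}\cap\Omega_m=\emptyset$, so that $f(Y_{k,m})\cap\Omega_m=\emptyset$. Since $\Omega_m$ meets $D_1$ and $D_2$, the connected set $f(\Omega_m)$ has diameter greater than $2\varepsilon$, and therefore meets $\Omega_m$. By Lemma~\ref{lem:key}(a), $f(\Omega_m)\subset\Omega_m$. Then the points of $\bd\Omega_m\subset Y_{k,m}$ have bounded orbits, contrary to (i). This proves the claim.

\subsubsection*{Step 2}
Suppose that some $Y_{k,m}$ surrounds a pole $p$, and let $\Omega$ be the component of its complement containing $p$. Increasing $m$ can only shrink $\Omega$, so by (i) we may assume $\gamma_{m+1}\cap\Omega=\emptyset$. Lemma~\ref{lem:key}(b) now shows that $Y_{k+1,m+1}$ surrounds $p$. By induction, for every small $\varepsilon$ there are $m\ge k\ge k_\varepsilon$ and a component $C$ of $Y_{k,m}$ surrounding $p$. By Lemma~\ref{lem:cover}(b),
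\[
\clC=f(K(C))\cup K(f(C)).
\]
But $K(C)$ and $K(f(C))$ have diameter at most $2\varepsilon$ by \eqref{eq:small}, and $f$ is spherically continuous at $p\in K(C)$. For small $\varepsilon$ this is a contradiction. Hence no $\gamma_n$ surrounds a pole.

\subsection*{Case 3. $U$ is wandering and $\bigcup_n\gamma_n$ is bounded}

Let $E$ be a compact subset of the Fatou component containing some $\gamma_j$. By \eqref{eq:shrink} applied to $E\cup\gamma_j$, the sets $f^n(E)$ are uniformly bounded and their diameters tend to zero. Since their images are uniformly bounded too, they stay at a positive distance from the poles. Hence
\begin{equation}\label{eq:late}
f^n(E)\text{ surrounds no pole for all large }n.
\end{equation}
Suppose that some $\gamma_k$ surrounds a pole $p$. By \eqref{eq:late} we can take $k$ to be the last index for which $\gamma_k$ surrounds any pole.

\subsubsection*{Step 1}
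Put $L=K(\gamma_{k+1})$. By Lemma~\ref{lem:cover}(c) we have $f^n(L)\subset K(\gamma_{k+1+n})$ for all $n\ge0$. So no $f^n(L)$ surrounds $p$ and, by Montel's theorem, $L$ lies in the wandering domain containing $\gamma_{k+1}$. The level curves of the Riemann map of $\ext(L)$ bound closed Jordan discs decreasing to $L$. Choose one of these discs, $B$, so close to $L$ that it lies in the same wandering domain and
\begin{equation}\label{eq:B}
\text{none of the sets }B_n=f^n(B),\ n\ge0,\text{ surrounds }p.
\end{equation}
This is possible: by \eqref{eq:late}, applied to one fixed disc of the family, only finitely many $n$ need attention, and for each of them the condition is open. We may also assume that $\bd B$ contains none of the countably many critical values of $f$. Note that the sets $B_n$ are pairwise disjoint.

The component of $f^{-1}(\clC\setminus B)$ containing $p$ is disjoint from $\gamma_k$, so it is bounded. Its outer boundary is an analytic Jordan curve $\sigma$ around $p$. The map $f$ covers $\bd B$ by $\sigma$, is locally conformal there, and sends the outer side of $\sigma$ into $B$. We claim that
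\begin{equation}\label{eq:inside}
B_n\subset\inter(\sigma)\qquad\text{for all }n\ge0.
\end{equation}
Indeed, $B_n\cap\sigma=\emptyset$ because $B_{n+1}\cap B=\emptyset$. If $B_n\subset\ext(\sigma)$, let $Y=\sigma\cup\bigcup_{j<n}B_j$. Then $f(Y)\subset\bigcup_{j\le n}B_j$ is disjoint from the component of $\C\setminus Y$ containing $p$. By Lemma~\ref{lem:key}(b), the set $f(Y)$ surrounds $p$. Hence so does one of the $B_j$, contrary to \eqref{eq:B}.

\subsubsection*{Step 2}
Let $A=\clC\setminus\inter(\sigma)$, and take Riemann maps $\varphi:A\to\overline\D$ and $\psi:B\to\overline\D$, which are conformal across the boundaries. Then $\beta=\psi\circ f\circ\varphi^{-1}$ is an orientation-preserving analytic covering of the unit circle, so its extension $\beta(te^{i\theta})=t\beta(e^{i\theta})$, $0\le t\le1$, is quasiregular. Define
\[
g=\begin{cases}f&\text{on }\inter(\sigma),\\ \psi^{-1}\circ\beta\circ\varphi&\text{on }A.\end{cases}
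\]
This is a quasiregular map of the sphere with $g(A)=B$. By \eqref{eq:inside}, an orbit which visits $A$ never returns to it. Thus $g$ has no fixed points in $A$ and, by Lemma~\ref{lem:straight}, it is conjugate to a rational map $R$.

If $\deg R\ge2$, then $R$ has a weakly repelling fixed point by Theorem~\ref{thm:fatou}. The same is true if $\deg R=1$, since the disjointness of the sets $g^n(B)=B_n$ prevents $R$ from being elliptic or the identity. The corresponding fixed point of $g$ lies in $\inter(\sigma)$, where $g=f$. It is weakly repelling for $f$, because being repelling and being a multiple fixed point are topological properties (the multiplicity is the fixed point index). This contradiction shows that no $\gamma_n$ surrounds a pole, and completes the proof of Theorem~B.\qed

\section{Proof of Theorem C}\label{sec:C}

Suppose that $f$ has a cycle of Herman rings of minimal period $q$. Take an $f^q$-invariant analytic Jordan curve in one of the rings, and let $X$ be the union of its iterates. Then $X$ consists of $q$ disjoint Jordan curves, one in each ring, which $f$ permutes cyclically.

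Every bounded component $\Omega$ of $\C\setminus X$ contains the part of some ring lying on one side of its curve, together with the corresponding boundary component of the ring. So $\Omega$ meets $J(f)$, and $f(\Omega)\not\subset\Omega$ by Montel's theorem. By Lemma~\ref{lem:key}(a),
\begin{equation}\label{eq:herman}
f(\Omega)\cap\Omega=\emptyset\qquad\text{for every bounded component $\Omega$ of }\C\setminus X.
\end{equation}
If $q=1$ this is absurd, since $f$ preserves each half of the ring. So let $q\ge2$.

Call a curve $\sigma$ of $X$ \emph{self-covered} if $\sigma\subset f(\inter(\sigma))$. Such a curve exists. Indeed, $X$ surrounds a pole $p$, for otherwise $f(K(X))\subset K(X)$ by Lemma~\ref{lem:cover}(c), and the interior of $K(X)$ would lie in $F(f)$. If $\sigma$ is the outermost curve of $X$ surrounding $p$, then $\sigma\subset\ext(f(\sigma))\subset f(\inter(\sigma))$ by Lemma~\ref{lem:cover}(b).

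Now take a self-covered curve $\sigma$ with no other self-covered curve inside it, and let $\Omega$ be the component of $\C\setminus X$ with outer boundary $\sigma$. The open set $f(\inter(\sigma))$ contains $\sigma$, so $f(z)\in\Omega$ for some $z\in\inter(\sigma)$. We have $z\notin X$ because $f(X)=X$, and $z\notin\Omega$ by \eqref{eq:herman}. Hence $z\in\inter(\sigma')$ for an inner boundary curve $\sigma'$ of $\Omega$. The connected set $\Omega\cup\sigma'$ meets $f(\inter(\sigma'))$, and it is disjoint from $f(\sigma')$ since $q\ge2$. By Lemma~\ref{lem:cover}(a), $\sigma'$ is self-covered, contrary to the choice of $\sigma$. This proves Theorem~C, and with it the Main Theorem.\qed

\begin{thebibliography}{99}

\bibitem{bfjk}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{On the connectivity of the Julia sets of meromorphic functions}, Invent. Math. \textbf{198} (2014), 591--636. Statements are numbered as in the 2012 preprint, arXiv:1206.6667.

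\bibitem{unified}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Connectivity of Julia sets of Newton maps: a unified approach}, Rev. Mat. Iberoam. \textbf{34} (2018), 1211--1228.

\bibitem{bergweiler}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem{berter}
W.~Bergweiler and N.~Terglane, \emph{Weakly repelling fixpoints and the connectivity of wandering domains}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1--12.

\bibitem{buff}
X.~Buff, \emph{Virtually repelling fixed points}, Publ. Mat. \textbf{47} (2003), 195--209.

\bibitem{conway}
J.~B.~Conway, \emph{Functions of one complex variable}, 2nd ed., Springer, 1978.

\bibitem{dpu}
K.~Drach, L.~Pardo-Sim\'on and B.~U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, preprint (2026), arXiv:2609.30103.

\bibitem{FJT1}
N.~Fagella, X.~Jarque and J.~Taix\'es, \emph{On connectivity of Julia sets of transcendental meromorphic maps and weakly repelling fixed points I}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 599--622.

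\bibitem{FJT2}
N.~Fagella, X.~Jarque and J.~Taix\'es, \emph{On connectivity of Julia sets of transcendental meromorphic maps and weakly repelling fixed points II}, Fund. Math. \textbf{215} (2011), 177--202.

\bibitem{garnett}
J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{prw}
N.~Prochorov, L.~Rempe and J.~Waterman, \emph{Absence of bounded-orbit wandering domains}, preprint (2026), arXiv:2609.28279.

\bibitem{shishikura2}
M.~Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 1--29.

\bibitem{shishikura}
M.~Shishikura, \emph{The connectivity of the Julia set and fixed points}, in: Complex dynamics: families and friends (D.~Schleicher, ed.), A~K~Peters, 2009, 257--276.

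\end{thebibliography}

\end{document}
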